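\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Stable determination of the past of a melting solid from its final state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-phase Stefan problem backward in time, in any dimension $n\ge2$. The temperature and the shape of the ice are to be recovered from the state of the system at one later instant. No regularity of the free boundary is assumed at positive times: the ice may break into pieces, and it may have melted completely before the measurement. We prove that an error $\ep$ in the final state produces an error of at most $C\exp(-|\log\ep|^\gamma)$ at any earlier positive time. An example shows that in general $\gamma\le\frac12$. Thus, in contrast with the heat equation, H\"older stability fails.

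\medskip
\noindent\textbf{Mathematics Subject Classification (2020)}: Primary 35R35, 35R30. Secondary 35B60, 80A23.

\medskip
\noindent\textbf{Keywords}: Inverse problems, Stefan problem, stability estimates, unique continuation, singular free boundaries.
\end{abstract}

\section{Introduction}

Often only the outcome of a melting process can be observed. A solid melts inside a container, the temperature is recorded at some later time, and one wants to know where the solid was, and how warm the liquid was, at earlier times. For pure heat conduction, logarithmic convexity shows that a bounded past depends on the present in a H\"older way \cite{AN}. A change of phase adds a difficulty, because the solid can split and its fragments can disappear.

We describe the process by the one-phase Stefan problem. In a bounded domain $\Omega\subset\R^n$, the temperature $\theta\ge0$ solves
\begin{equation}\label{stefan}
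\left\{\begin{array}{ll}
\partial_t\big(\theta+\chi_{\{\theta>0\}}\big)=\Delta\theta&\text{in }\Omega\times(0,\infty),\\
\theta=f&\text{on }\partial\Omega\times(0,\infty),\\
\theta(\cdot,0)=\theta_0&\text{in }\Omega .
\end{array}\right.
\end{equation}
The ice occupies $I(t)=\{\theta(\cdot,t)=0\}$, and the state of the system is the enthalpy $u=\theta+\chi_{\{\theta>0\}}$. The boundary temperature $f$ is known. Both $\theta_0$ and the initial ice $D=I(0)$ are unknown. The stability issue is the following.

\emph{Two solutions of \eqref{stefan} satisfy $\|u_1(T)-u_2(T)\|_{L^1(\Omega)}\le\ep$. How close are their temperatures and their liquid regions at a time $t_0\in(0,T)$?}

When no ice is left at time $T$, the datum is just the final temperature.

Much of the literature on inverse Stefan problems concerns one space dimension, see \cite{Go}. The closest stability result we know is \cite{GMT}, where the initial temperature of a one-dimensional problem is recovered from the motion of the melting point, with logarithmic stability. In several dimensions, logarithmic estimates for an unknown moving boundary from lateral Cauchy data are proved in \cite{Ve}, under a priori smoothness of that boundary. Such an assumption is not available for \eqref{stefan}, whose free boundary develops singularities \cite{Ca,FRS,KW}. The recent paper \cite{CLLOZ} treats a different question, the recovery of the obstacle in an obstacle problem. We know of no published stability estimate from final data for \eqref{stefan} when $n\ge2$.

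Under assumptions on the initial state only, we prove that
\begin{equation}\label{rate}
\|u_1(t_0)-u_2(t_0)\|_{L^1(\Omega)}\le C\exp\big(-|\log\ep|^\gamma\big),
\end{equation}
with the same bound for the Hausdorff distance between the liquid regions. See Theorem \ref{main}.

The proof rests on one harmonic function $g$, which measures the difference between the initial states as seen from inside the ice. Where $g$ is small, the difference of the solutions obeys a logarithmic convexity inequality, whatever the shape of the ice. We estimate $g$ near the point at which a block of ice disappears, and then spread the estimate by the three spheres inequality. The general plan comes from the study of unknown boundaries and rigid inclusions \cite{ABRV,MRV}: one obtains a rough estimate first, continues the difference of the solutions into the common exterior, and uses an energy identity near the two unknown sets. We also use the backward uniqueness theorem of \cite{ESS}, a Carleman weight modelled on \cite{LS}, test functions in the spirit of Monneau's formula \cite{Mo}, and a barrier argument for flat ice related to those of \cite{FRS}.

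The form of the modulus in \eqref{rate} cannot be improved. Theorem \ref{sharp} shows that $\gamma\le\frac12$ is necessary in general. We do not determine the best $\gamma$, we give no rate at $t_0=0$, and some of our constants come from compactness arguments.

Section 2 contains the notation and the a priori assumptions. In Section 3 we state the main theorem, deduce it from three propositions, and give the example. The propositions are proved in Section 4. The auxiliary lemmas are proved in Section 5 and in the Appendix.

\section{Notation}

We write $x=(x_1,x')$, and
\[
\vr(x,t)=\max\{|x|,\sqrt{|t|}\},\quad Q_r=B_r\times(-r^2,0],\quad L=\partial_t-\Delta,\quad L^*=\partial_t+\Delta.
\]
The set of nonnegative quadratic forms $p$ with $\Delta p=1$ is denoted by $\mathcal P$. We write $X\lesssim Y$ for $X\le CY$. The positive constants $C$, $c$ may change from line to line.

\subsection{A priori information}

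\noindent\emph{i) The container.} The domain $\Omega\subset\R^n$, $n\ge2$, is bounded and of class $C^2$. The function $f$ is Lipschitz, and $M^{-1}\le f\le M$ for a given $M>1$.

\smallskip
\noindent\emph{ii) The initial ice.} The set $D\ne\emptyset$ is compact and $\dist(D,\partial\Omega)\ge M^{-1}$. At each point of $\partial D$ there are two tangent balls of radius $M^{-1}$, one inside $D$ and one outside.

\smallskip
\noindent\emph{iii) The initial temperature.} The function $\theta_0$ is $M$-Lipschitz, vanishes on $D$, equals $f(\cdot,0)$ on $\partial\Omega$, and satisfies $M^{-1}\dist(x,D)\le\theta_0(x)\le M$.

\smallskip
We call $n,\Omega,f,M$ the \emph{a priori data}, and denote by $\mathcal A$ the class of the corresponding solutions.

The following facts are classical, see \cite{Fr,Ca,CF} and \cite[Section 3]{FRS}. Problem \eqref{stefan} has a unique bounded weak solution. The temperature is continuous and subcaloric, and it belongs to $L^2_{loc}([0,\infty);H^1(\Omega))$. The enthalpy is continuous in time with values in $L^1$, and the $L^1$ distance between two enthalpies is nonincreasing. The compact sets $I(t)$ decrease. The function $w=\int_0^t\theta\,ds$ satisfies $\Delta w=u(t)-u(0)$ and $\{w(\cdot,t)=0\}=I(t)$ for $t>0$. In the interior of $D$,
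\[
\Delta w=\theta+\chi_{\{w>0\}},\qquad \theta=w_t\ge0 .
\]
Locally in this set $|\nabla w|^2\lesssim w$. Moreover
\begin{equation}\label{nondeg}
\sup_{B_r(x)}w(\cdot,t)\ge\frac{r^2}{2n}\qquad\text{if } x\in\overline{\Omega\setminus I(t)},\quad B_r(x)\subset D .
\end{equation}

\begin{lem}\label{class}
The class $\mathcal A$ is compact with respect to the $L^1$ convergence of $u(0)$ together with the Hausdorff convergence of $D$ and of $\overline{\Omega\setminus D}$. The following properties hold uniformly in $\mathcal A$.
\begin{enumerate}
\item[(i)] There is $T_0>0$ such that, if $B_{1/M}(x)\subset D$, then $B_{1/2M}(x)\subset I(T_0)$.
\item[(ii)] There is $T_\infty$ such that $I(T_\infty)=\emptyset$.
\item[(iii)] For each $t>0$, $\dist(I(t),\Omega\setminus D)$ has a positive lower bound.
\item[(iv)] For each $s,T>0$, $\theta$ has a positive lower bound on the set $\{x\in D,\ t\le T,\ w\ge s\}$.
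\end{enumerate}
\end{lem}

\subsection{The difference of two solutions}

Given two solutions in $\mathcal A$, let $Z(\cdot,t)\in H^1_0(\Omega)$ solve $\Delta Z=u_1-u_2$, and set
\[
g=-Z(\cdot,0),\qquad z=w_1-w_2,\qquad F=\chi_{I_1}-\chi_{I_2},\qquad I=I_1\cup I_2 .
\]
Then $Z$ is uniformly Lipschitz in $(x,t)$, and
\[
z=Z+g,\qquad Z_t=\theta_1-\theta_2,\qquad LZ=F .
\]
We have
\[
-Fz=w_2\chi_{I_1}+w_1\chi_{I_2}\ge0,\qquad -FZ_t=\theta_2\chi_{I_1}+\theta_1\chi_{I_2}\ge0 .
\]
Since the ice decreases, $\partial_t(-Fz)\le-FZ_t$ in the sense of distributions. Define the energy density $e=|\nabla Z|^2-Fz\ge0$. Multiplying $LZ=F$ by $Z$ gives
\begin{equation}\label{ident}
e=-Fg-\tfrac12L(Z^2).
\end{equation}
Testing $LZ=F$ with $2Z_t\Phi$, where $\Phi\ge0$ is smooth, gives
\begin{equation}\label{energy}
\frac{d}{dt}\int e\,\Phi\le\int\big(e\,\Phi_t-2Z_t^2\Phi-2Z_t\nabla Z\cdot\nabla\Phi\big).
\end{equation}
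In the interior of $D_1\cap D_2$ the function $g$ is harmonic, and Kato's inequality yields
\begin{equation}\label{kato}
L|z|\le-|F| .
\end{equation}

Suppose that $B_{2\ell}(x_0)\subset D_1\cap D_2$ and $t_*\ge4\ell^2$. To \emph{normalize at $(x_0,t_*)$} means to move this point to the origin, to dilate parabolically by the factor $1/\ell$, and to divide $w_i,z,Z,g$ by $\ell^2$. All the local equations then hold in $B_2\times(-4,4)$. Constants may depend on $\ell$.

\section{Statement and proof of the main result}

\begin{theo}[Stability]\label{main}
Let $0<t_0<T$. There are $C,\gamma>0$, depending only on $t_0$, $T$ and the a priori data, with the following property. If two solutions in $\mathcal A$ satisfy
\[
\|u_1(T)-u_2(T)\|_{L^1(\Omega)}\le\ep<1,
\]
then, for every $t\ge t_0$,
\[
\|u_1(t)-u_2(t)\|_{L^1(\Omega)}+d_{\mathcal H}\Big(\overline{\Omega\setminus I_1(t)},\overline{\Omega\setminus I_2(t)}\Big)\le C\exp\big(-|\log\ep|^\gamma\big).
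\]
\end{theo}

Note that $|u_1-u_2|=|\theta_1-\theta_2|+|F|$. The theorem follows from three propositions.

\begin{prop}[Logarithmic convexity]\label{convex}
Let $0\le t_1<t_2\le T$ and $0<\lambda<1$. Suppose that $|g|\le\lambda$ on $I(t)$ for all $t>t_1$, and that $\|Z(t_2)\|_{L^2}^2\le\lambda$. Then
\[
\|Z(t)\|_{L^\infty}\le C\lambda^{c(t-t_1)}\qquad\text{for }t_1\le t\le t_2,
\]
where $C,c$ depend only on $T$ and the a priori data.
\end{prop}

\begin{prop}[Exact data]\label{exact}
If $t_*>0$ and $u_1(t_*)=u_2(t_*)$, then $g$ vanishes in a neighbourhood of $I(t_*)$.
\end{prop}

\begin{prop}[Estimate at an extinction point]\label{extinct}
There are $\gamma_*,\delta_0\in(0,1)$, depending only on $\ell$, $T$ and the a priori data, such that the following holds. Let two solutions be normalized at $(x_0,t_*)$, with $t_*\le T$. Assume that $w_1(0,0)=0$ and that $w_1,w_2>0$ in $B_2\times(0,4)$. Assume also that, for some $\delta\le\delta_0$,
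\[
|z|+|g|\le\delta^{10}\ \text{ in }B_2\times(-4,4),\qquad |Z|\le\exp(-\delta^{-2})\ \text{ in }B_2\times(\delta,4).
\]
Then $|g|\le\exp(-\delta^{-\gamma_*})$ in $B_1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By $L^1$ contraction we may replace $T$ by $T+T_\infty+2$. We may also assume that $t_0\le T_0$ and that $\ep$ is small. Note that $\|Z(T)\|_{L^2}^2\lesssim\ep$.

\smallskip
\noindent\textbf{Step 1: a rough estimate.} Suppose that $u_1(T)=u_2(T)$, and let $t_*$ be the first time at which $u_1=u_2$. Assume $t_*>0$. The compact sets $I(t)$ decrease to $I(t_*)$ as $t\uparrow t_*$. By Proposition \ref{exact}, there is $t_1<t_*$ such that $g=0$ on $I(t)$ for $t>t_1$. Proposition \ref{convex}, with $\lambda\to0$, gives $Z=0$ on $(t_1,t_*]$, a contradiction. Hence $u_1(0)=u_2(0)$.

Since $\mathcal A$ is compact, it follows that $\|g\|_{L^\infty}$ and $d_{\mathcal H}(\overline{\Omega\setminus D_1},\overline{\Omega\setminus D_2})$ tend to zero with $\ep$, uniformly in $\mathcal A$.

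\smallskip
\noindent\textbf{Step 2: the estimate of $g$.} By Lemma \ref{class}(iii), choose $d<1/(10M)$ such that $\dist(I_i(t_0/4),\Omega\setminus D_i)\ge4d$ for $i=1,2$. For each component of $D_1$, take the set of its points at distance at least $3d$ from $\partial D_1$. We obtain connected sets $V_1,\dots,V_J$, with $J\lesssim1$. For small $\ep$, their union contains $I(t_0/4)$, and their $2d$-neighbourhoods are disjoint and lie in $D_1\cap D_2$.

Let $\lambda=\sup_{\bigcup V_j}|g|$. Proposition \ref{convex} and the three spheres inequality for $g$ give $c_0>0$ such that
\begin{equation}\label{close}
|Z|+|g|\lesssim(\lambda+\ep)^{c_0}
\end{equation}
in the $d$-neighbourhood of $\bigcup V_j$, for $t_0/2\le t\le T$. Set
\[
\delta=\max\big\{(\lambda+\ep)^{c_0/20},\ |\log\ep|^{-1/5}\big\}.
\]
By Step 1, $\delta$ is as small as we wish.

Let $T_j\in[T_0,T_\infty]$ be the last time at which $V_j$ meets $I(t)$. Number the sets so that $T_1\ge\dots\ge T_J$. We claim that there are exponents $4=\gamma_0\ge\gamma_1\ge\dots\ge\gamma_J>0$ such that
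\begin{equation}\label{induct}
\|Z(T)\|_{L^2}^2\le\exp(-\delta^{-\gamma_j}),\qquad |g|\le\exp(-\delta^{-\gamma_j})\ \text{ on }V_1\cup\dots\cup V_j .
\end{equation}
This is clear for $j=0$. Assume it for $j-1$, and put $\delta_j=\delta^{\gamma_{j-1}/4}\ge\delta$. After time $T_j$, all the ice lies in $V_1\cup\dots\cup V_{j-1}$. Proposition \ref{convex} therefore gives
\[
|Z|\lesssim\exp\big(-c(t-T_j)\delta_j^{-4}\big)\qquad\text{for }T_j\le t\le T .
\]
Normalize at $(x_j,T_j)$, where $x_j\in V_j\cap I(T_j)$ and $\ell=\min\{d/2,\sqrt{t_0}/4,1/2\}$. Exchange the two solutions if necessary, so that $x_j\in I_1(T_j)$. By the last estimate and \eqref{close}, Proposition \ref{extinct} applies with $\delta_j$ in place of $\delta$. A chain of three spheres inequalities in $V_j$ then gives \eqref{induct}, with $\gamma_j=\gamma_{j-1}\gamma_*/8$.

Hence $\lambda+\ep\le2\exp(-\delta^{-\gamma_J})$. For small $\delta$, this is incompatible with $\lambda+\ep=\delta^{20/c_0}$. So $\delta=|\log\ep|^{-1/5}$, and
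\[
\lambda+\ep\le\omega_\ep:=2\exp\big(-|\log\ep|^{\gamma_J/5}\big).
\]

\noindent\textbf{Step 3: conclusion.} By \eqref{close}, $|z|\lesssim\omega_\ep^{c_0}$ near $\bigcup V_j$. Together with \eqref{nondeg}, this bounds the Hausdorff distance by $C\omega_\ep^{c_0/2}$.

Testing \eqref{kato} with a cut-off function gives $\int_{t_0/2}^{t_0}\int|F|\lesssim\omega_\ep^{c_0}$. From \eqref{ident}, Proposition \ref{convex} and \eqref{energy} with $\Phi=1$, we get $\int_{3t_0/4}^{t_0}\int Z_t^2\lesssim\omega_\ep^{c}$. Thus $\|u_1(t)-u_2(t)\|_{L^1}\lesssim\omega_\ep^{c}$ at some time $t\le t_0$. By contraction, the same bound holds at all later times.
\end{proof}

\begin{theo}[Failure of H\"older stability]\label{sharp}
Let $\Omega=B_2$, $f=1$, $M=10$, $T=T_\infty+1$ and $0<t_0\le T_0$. There are $\ep_k\to0$ and pairs of solutions in $\mathcal A$ such that
\[
\|u_1(T)-u_2(T)\|_{L^1}\le\ep_k,\qquad\|u_1(t_0)-u_2(t_0)\|_{L^1}\ge\exp\big(-C|\log\ep_k|^{1/2}\big).
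\]
\end{theo}

\begin{proof}
Let $\phi$ be the polar angle in the plane $(x_1,x_2)$. Fix a small nonzero function $\psi\ge0$ in $C_c^\infty(B_2\setminus\overline{B_1})$, independent of $\phi$ and vanishing near $\{x_1=x_2=0\}$. Take the initial temperatures
\[
(|x|-1)_+\pm k^{-1}\psi\cos k\phi .
\]
The rotation of angle $\pi/k$ exchanges the two solutions. So $\theta_1-\theta_2$ contains only angular frequencies of modulus at least $k$. After time $T_\infty$ it solves the heat equation with zero boundary values. Hence we can take $\ep_k=Ce^{-k^2/4}$.

We have $-\Delta g=2k^{-1}\psi\cos k\phi$. Let $H=\operatorname{Re}(x_1+ix_2)^k$. In the expansion of $g$ in harmonic polynomials in $B_1$, the coefficient of $H$ is
\[
\frac{2}{k(2k+n-2)\|H\|^2_{L^2(\partial B_1)}}\int\big(|y|^{2-n-2k}-2^{2-n-2k}\big)H\,\psi\cos k\phi\,dy\ \ge\ C^{-k}.
\]
By Lemma \ref{class}(i), $Z(t_0)=-g$ in $B_{1/20}$. Therefore
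\[
C^{-k}\le\|Z(t_0)\|_{L^2}^2\lesssim\|u_1(t_0)-u_2(t_0)\|_{L^1}.\qedhere
\]
\end{proof}

\section{Proofs of Propositions \ref{convex}, \ref{exact} and \ref{extinct}}

We begin with the auxiliary results. Two of them are quoted.
\begin{itemize}
\item \emph{Backward uniqueness} \cite{ESS}. A caloric function in $\{x_1>0\}\times(-1,0]$, smooth up to the boundary and of polynomial growth, which vanishes at $t=0$, vanishes identically.
\item \emph{Markov's inequality} \cite{Ke}. A polynomial $P$ of degree $k$ on a ball of radius $r$ satisfies $\sup|\nabla P|\le k^2r^{-1}\sup|P|$.
\end{itemize}

\begin{lem}[Expansion]\label{expand}
Let a normalized solution satisfy $w(0,0)=0$, and suppose that its ice at time $0$ has measure zero in $B_2$. There are $p\in\mathcal P$, and a modulus of continuity $\mu$ depending only on $\ell$ and the a priori data, such that
\[
\theta\le\mu(\vr),\qquad|w-p|\le\mu(\vr)\vr^2\qquad\text{in }Q_1 .
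\]
\end{lem}

\begin{lem}[Barriers]\label{barrier}
Let either $y=(\omega\cdot x)_+$, with $|\omega|=1$ and $1<\beta<2$, or $y=|(x_1,x_2)|$ and $\beta=\frac12$. Let $\nu>0$ be small, depending on $n$ and $\beta$. Given $r>0$ and $t_1$, put $\sigma=(r^2+|x|^2+t_1-t)^{1/2}$ for $t\le t_1$. If $\theta\ge0$ is caloric on $\{y\ge\nu\sigma,\ \sigma\le r'\}$, where $r'\ge4r$, then
\[
\theta(x,t_1)\gtrsim(r/r')^\beta\min\{\theta:\ y\ge\nu\sigma,\ \sigma=r'\}\qquad\text{whenever }|x|=y=r .
\]
\end{lem}

For the next lemma and for the proof of Proposition \ref{exact}, we set
\[
\Theta(r)=\sup_{Q_r}(\theta_1+\theta_2),\qquad V_W(r)=r^{-n}\int_{I(-r^2)\cap B_r}W(x/r)\,dx .
\]
We write $V$ for $V_W$ when $W\equiv1$.

\begin{lem}[Temperature and volume of the ice]\label{volume}
Let both solutions satisfy the hypotheses of Lemma \ref{expand}. Then $V(r)\lesssim\Theta(2r)$. Moreover, let $W\ge0$ be a homogeneous polynomial whose zero set has dimension at most $n-2$, and let $0<\beta<2$. If $V_W(r)=O(r^\beta)$, then $\Theta(r)=O(r^\beta)$.
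\end{lem}

\begin{lem}[Continuation from the final time]\label{carleman}
Assume the hypotheses of Proposition \ref{extinct}. Let $1<B<2$, $0<r_1\le\frac12$ and $|\omega|=1$, and let $\nu>0$ be small, depending on $n$ and $B$. Put
\[
\Phi(x)=(\omega\cdot x)_+^B-\nu|x|^B-r_1^{B-2}|x|^2 .
\]
Let $h\ge\delta$ be small, $A\ge h^{1-B}$ and $|a|\le r_1$. If $F=0$ on the set $\{\Phi(x-a)>A(3h-t),\ t<3h\}$, then
\[
|Z|\le e^{-cA}\qquad\text{on }\{\Phi(x-a)>4A(3h-t),\ t\le h\}.
\]
The constant $c$ and the required smallness of $h$ depend only on $B,\nu,r_1,\ell$ and the a priori data.
\end{lem}

\subsection{Proof of Proposition \ref{convex}}

Put $Y=\int Z^2$, $\mathcal E=\int e$ and $X=-\int ZZ_t$. Then $Y'=-2X$ and $X^2\le Y\|Z_t\|_{L^2}^2$. By \eqref{ident}, $|\mathcal E-X|\lesssim\lambda$. By \eqref{energy}, $\mathcal E'\le-2\|Z_t\|_{L^2}^2$. Hence $\mathcal N=\mathcal E/(Y+\lambda)$ satisfies, in the sense of distributions,
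\[
\mathcal N'\le\frac{2X(\mathcal E-X)}{(Y+\lambda)^2}\le C(\mathcal N+1).
\]
It follows that $\mathcal N(t')\lesssim\mathcal N(t)+1$ for $t'\ge t$.

Let $\mathcal L=\log(C_0/(Y+\lambda))$, with $C_0$ chosen so that $\mathcal L\ge0$. Since $\mathcal L'=2\mathcal N+O(1)$, we obtain
\[
\mathcal L(t)\ge c(t-t_1)\mathcal N(t)-C,\qquad\mathcal L(t_2)\le\mathcal L(t)+C(\mathcal N(t)+1).
\]
Thus $(t-t_1)|\log\lambda|\lesssim\mathcal L(t)+1$. Since $Z$ is Lipschitz, $\|Z\|_{L^\infty}\lesssim Y^{1/(n+2)}$, and the assertion follows.\qed

\subsection{Proof of Proposition \ref{exact}}

In this proof, constants may depend on the two solutions. By Lemma \ref{class}(iii) we can normalize at any point $(x_0,t_*)$ with $x_0\in I(t_*)$. Then
\[
Z(\cdot,0)=0,\qquad g=z(\cdot,0),\qquad I_1(0)=I_2(0).
\]
Suppose that $g\not\equiv0$ in $B_2$. As $g=0$ on $I(0)$, this set has measure zero in $B_2$. Lemma \ref{expand} provides $p_1,p_2\in\mathcal P$, and $p_1-p_2$ is the quadratic part of $g$. Write $g=q+\tilde g$, where $q\neq0$ is the lowest order term. Its degree is $m\ge2$. The set $\{\nabla q=0\}$ has dimension at most $n-2$, because $q$ is harmonic.

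For $N=n+2m$, $0<r\le1$ and $0<\beta<2$, define
\[
E(r)=r^{-N}\iint_{Q_r}e,\qquad S(r)=r^{-N-2}\iint_{Q_r}Z^2,
\]
\[
E_\beta(r)=r^\beta\Big(1+\sup_{r\le s\le1}s^{-\beta}E(s)\Big).
\]
On $I_1$ we have $|\nabla z|^2=|\nabla w_2|^2\lesssim w_2$, and similarly on $I_2$. Hence
\begin{equation}\label{coercive}
|\nabla g|^2\chi_I\lesssim e,\qquad V_{|\nabla q|^2}(r)\lesssim E(2r)+r^2 .
\end{equation}
By Lemma \ref{volume}, $E=O(r^\beta)$ implies $\Theta=O(r^\beta)$.

Let $\zeta$ be the square of a product cut-off function. We take it equal to $1$ in $Q_{1/2}$ and to $0$ near the parabolic boundary of $Q_1$.

\smallskip
\noindent\textbf{Step 1: $S(r)=o(E_\beta(r))$ as $r\to0$.} Use \eqref{energy} with $\Phi=\zeta\exp(-|x|^2/(r^2-3t))$, together with
\[
-2Z_t\nabla Z\cdot\nabla\Phi\le\tfrac32Z_t^2\Phi+\tfrac23e\,|\nabla\Phi|^2/\Phi .
\]
Where $\zeta=1$, we have $\Phi_t+\frac23|\nabla\Phi|^2/\Phi\le0$. Elsewhere this quantity is exponentially small in $r^{-2}$. Integrate from a time in $(-2r^2,-r^2)$, and average over that time. For $r\le1/4$ we get
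\begin{equation}\label{lag}
E(r)+r^{2-N}\iint_{Q_r}Z_t^2\lesssim r^2+r^{-N}\int_{-2r^2}^{-r^2}\!\int\zeta e\,\exp\Big(-\frac{|x|^2}{4|t|}\Big)\lesssim E_\beta(r).
\end{equation}
Since $Z(\cdot,0)=0$, this implies $S\lesssim E_\beta$.

Let $r_j\to0$, and set
\[
Z_j(x,t)=r_j^{-m}E_\beta(r_j)^{-1/2}Z(r_jx,r_j^2t).
\]
The $H^1(Q_R)$ norms of $Z_j$ are bounded by a fixed power of $R$. A subsequence converges in $L^2_{loc}$ to a function $Z_\infty$ with zero trace at $t=0$. We claim that $Z_\infty$ is caloric outside a hyperplane.

If $m\ge3$, then $p_1=p_2$, and the rescaled ice concentrates on $\{p_1=0\}$. If $m=2$, consider a compact set disjoint from the subspace $\{\nabla q=0\}$. On it, the integral of $|F(r_jx,r_j^2t)|$ is $O(E_\beta(r_j))$ by \eqref{coercive}. It is also $o(1)$, because $V(r)\to0$. So it is $o(E_\beta(r_j)^{1/2})$, and $LZ_j\to0$ there. This proves the claim.

By interior estimates and backward uniqueness in half-spaces, $Z_\infty=0$. This proves Step 1.

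\smallskip
\noindent\textbf{Step 2: test functions.} Let
\[
G^r_j=(r^2-t)^{-n/2-j}\exp\Big(-\frac{|x|^2}{4(r^2-t)}\Big).
\]
If $P$ is a homogeneous polynomial of degree $i$, then
\begin{equation}\label{gauss}
L^*(PG_j^r)=(\Delta P)G_j^r+(j-i)PG^r_{j+1}.
\end{equation}
Since $Z(\cdot,0)=0$, we have $\iint F\zeta\psi=-\iint ZL^*(\zeta\psi)$ for smooth $\psi$. In particular,
\begin{equation}\label{dual}
L^*\psi=0\quad\Longrightarrow\quad\Big|\iint F\zeta\psi\Big|\lesssim\sup_{Q_1\setminus Q_{1/2}}(|\psi|+|\nabla\psi|).
\end{equation}
By \eqref{ident},
\begin{equation}\label{moment}
\iint e\zeta\varphi=-\iint F\zeta q\varphi+\mathcal R,\qquad\mathcal R=\iint\Big(\tfrac12Z^2L^*(\zeta\varphi)+ZL^*(\zeta\tilde g\varphi)\Big).
\end{equation}
We shall take $\varphi=G_m^\rho-G_m^r$ with $\rho<r/2$, or $\varphi=r^2G^r_{m+1}$ with $\rho=r$. In both cases
\[
|\partial_x^\alpha\partial_t^j\varphi|\lesssim(\rho+\vr)^{-N-|\alpha|-2j}\min\{1,r^2/\vr^2\}.
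\]
Using $|Z|a^{m-1}\le Z^2a^{-2}+a^{2m}$ with $a=\rho+\vr$, we find
\begin{equation}\label{rem}
|\mathcal R|\lesssim r^2|\log r|+\int_\rho^1\min\Big\{1,\frac{r^2}{s^2}\Big\}S(s)\frac{ds}{s}.
\end{equation}

\noindent\textbf{Step 3: power decay.} Take $\varphi=G_m^\rho-G_m^r$. Then $L^*(q\varphi)=0$, so the first term on the right of \eqref{moment} is $O(r^2)$. Moreover
\[
\varphi\ge G_m^\rho\chi_{\{t>-r^2\}}-Cr^2(r+\vr)^{-N-2}.
\]
Apply the first inequality of \eqref{lag} at each scale $s\in(\rho,r/2)$. With \eqref{rem} and Step 1, we obtain
\[
\int_\rho^{r/2}E\,\frac{ds}{s}\lesssim E_1(r)+\iint_{\{t>-r^2\}}e\zeta G_m^\rho\lesssim E_1(r)+o(1)\int_\rho^rE_1\frac{ds}{s},
\]
where $o(1)\to0$ as $r\to0$, uniformly in $\rho$.

Since $E(s)\lesssim E(s')$ for $s\le s'\le4s$, we have
\[
E_1(s)\lesssim\frac sr\,E_1(r)+s\int_{\min\{s,r/2\}}^{r/2}E(s')\frac{ds'}{s'^2}\qquad\text{for }s\le r .
\]
Integrate in $ds/s$, absorb the $o(1)$ term, and let $\rho\to0$. The function $\mathcal J(r)=\int_0^rE_1\,ds/s$ is then finite, and for small $r$ it satisfies
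\[
\mathcal J(r)\le CE_1(r)=Cr\mathcal J'(r).
\]
Hence $E_1\le\mathcal J=O(r^{1/C})$. Therefore $\Theta=O(r^\alpha)$ for some $\alpha\in(0,1)$.

\smallskip
\noindent\textbf{Step 4: improvement of the exponent.} Assume that $\Theta=O(r^\alpha)$ with $0<\alpha<1$. We show that $\Theta=O(r^\beta)$ for $\beta=3\alpha/2$.

Since $\Delta w_i(\cdot,0)=1+O(|x|^\alpha)$, the pointwise Schauder estimate gives $w_i(x,0)=p_i(x)+O(|x|^{2+\alpha})$. Choose unit vectors $\omega_i$ with $p_i\ge(\omega_i\cdot x)^2/2n$. On $I_i$ we have $w_i(x,0)\le|t|\Theta(\vr)$. Hence
\begin{equation}\label{flat}
|\omega_i\cdot x|\lesssim\vr^{1+\alpha/2}\qquad\text{on }I_i\cap Q_1 .
\end{equation}

\emph{Case I: $\omega_1=\pm\omega_2$.} Take this direction as the $x_1$ axis. The map $P\mapsto\Delta(x_1^2P)$ is injective, hence onto, on the homogeneous polynomials of degree $m$. So there is $H=x_1^2P$ with $\Delta H=q$. By \eqref{gauss},
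\[
L^*(qG^r_{m+1}-HG^r_{m+2})=0 .
\]
Use \eqref{dual}, \eqref{moment} and \eqref{rem} with $\varphi=r^2G^r_{m+1}$. By Step 1,
\[
E(r)\lesssim r^\beta+o(E_\beta(r))+r^2\Big|\iint F\zeta HG^r_{m+2}\Big| .
\]
Put $\sigma=(r^2+|x|^2-t)^{1/2}$ and $d=C\sigma^{1+\alpha/2}$. By \eqref{flat}, we may insert in the last integral a cut-off function of $x_1/d$, supported in $\{|x_1|\le2d\}$. The resulting test function $\psi$ satisfies
\[
|\nabla\psi|+\sigma|\psi_t|\lesssim d\,\sigma^{-n-m-4}.
\]
Now $\iint F\psi=\iint(\nabla Z\cdot\nabla\psi-Z\psi_t)$. By the Cauchy--Schwarz inequality, $r^2|\iint F\psi|$ is at most a constant times
\[
\Big(r^2\iint_{Q_1}\big(e+\sigma^{-2}Z^2\big)\sigma^{-N-2}\Big)^{\frac12}\Big(r^2\iint_{Q_1\cap\{|x_1|\le2d\}}d^2\sigma^{-n-6}\Big)^{\frac12}\lesssim\big(E_\beta(r)\,r^\beta\big)^{\frac12}.
\]
Thus $E(r)\le Cr^\beta+\frac12E_\beta(r)$ for small $r$. Since $r^{-\beta}E_\beta(r)$ is nonincreasing, it is bounded. Hence $E=O(r^\beta)$, and so $\Theta=O(r^\beta)$.

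\emph{Case II: $\omega_1\ne\pm\omega_2$.} Let $y\in\mathbb C$ be the projection of $x$ on the plane spanned by $\omega_1,\omega_2$. In this plane, let $a_i$ be a unit vector orthogonal to $\omega_i$. For $j=4$ or for $j=6$ we have $a_1^j\ne a_2^j$. The harmonic polynomial
\[
H=\operatorname{Re}\big[(\bar a_1^j-\bar a_2^j)y^j\big]
\]
equals $c|y|^j$ on $\{\omega_1\cdot x=0\}$ and $-c|y|^j$ on $\{\omega_2\cdot x=0\}$, with $c>0$. By \eqref{flat},
\[
FH\ge(\chi_{I_1}+\chi_{I_2})\big(c|y|^j-C\vr^{j+\alpha/2}\big).
\]
By \eqref{dual}, $\iint F\zeta HG_j^r=O(1)$. Moreover $|I\cap Q_s|\le s^{n+2}V(s)\lesssim s^{n+2+\alpha}$. Therefore
\[
r^{2-j}V_{|y|^j}(r)\lesssim\iint\chi_I\zeta|y|^jG_j^r\lesssim1+\int_r^1s^{2-j+\beta}\frac{ds}{s}\lesssim r^{2-j+\beta}.
\]
Lemma \ref{volume} gives $\Theta=O(r^\beta)$.

\smallskip
\noindent\textbf{Step 5: contradiction.} Iterating Step 4, we reach $\Theta=O(r^\beta)$ with some $\beta>1$. On the other hand $|\omega_1\cdot x|=o(\vr)$ on $I_1$. So Lemma \ref{barrier}, with $t_1=0$ and a fixed small $r'$, gives $\Theta(r)\gtrsim r^B$ for every $B\in(1,2)$. This is a contradiction.\qed

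\subsection{Proof of Proposition \ref{extinct}}

The enthalpy is continuous in $L^1$, so $I_1(0)$ has measure zero in $B_2$. Let $p$ be given by Lemma \ref{expand} for $w_1$. We choose small constants in the following order, each depending on the previous ones:
\[
c_1=c_1(n),\qquad\kappa,\qquad\nu,\qquad\eta,\qquad r_0\ \text{ with }\mu(r_0)\le\eta,\qquad\gamma,\qquad\delta_0 .
\]
We put $B=1+\kappa$, and we apply Lemma \ref{carleman} with $r_1=r_0/2$.

Let $k=\lfloor\delta^{-\gamma}\rfloor$, and let $P$ be the Taylor polynomial of $g$ of degree $k$ at the origin. Then
\[
|g-P|+|\nabla(g-P)|\le2^{-k}\qquad\text{in }B_{1/8}.
\]
Powers of $\delta$ will be absorbed into terms $e^{-ck}$ without comment. It suffices to prove that
\begin{equation}\label{goal}
|g|\le e^{-ck}\qquad\text{on some ball of radius }\delta^2\text{ contained in }B_{1/8}.
\end{equation}
Indeed, the three spheres inequality then gives $|g|\lesssim\exp(-ck/|\log\delta|)$ in $B_1$.

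Call a unit vector $\omega$ \emph{admissible} if $p(x)\ge c_1(\omega\cdot x)^2$ for all $x$. If $y\neq0$ and $p(y)\ge c_1|y|^2$, then $\omega(y)=\nabla p(y)/|\nabla p(y)|$ is admissible, by the Cauchy--Schwarz inequality for $p$. Moreover $\omega(y)\cdot y\ge2c_1|y|$.

For $0<s\le r_0^2$, define
\[
\rho(s)=\sup\Big\{r\le r_0:\ \sup_{B_r}\big(p-w_1(\cdot,-s)\big)\ge2\eta r^2\Big\},\qquad\bar\rho(s)=\max\{\rho(s),\delta^4\}.
\]
The function $\rho$ is nondecreasing, and $\rho(s)\le\sqrt s$. Since $w_1\le\delta^{10}$ on $I$, every admissible $\omega$ satisfies
\begin{equation}\label{cone}
|\omega\cdot x|\le C(n)\sqrt\eta\,\max\{|x|,\bar\rho(s)\}\qquad\text{for }x\in I(-s)\cap B_{r_0}.
\end{equation}
We distinguish two cases, according to the size of
\[
A=\sup_{0<s\le r_0^2}\frac{\bar\rho(s)^B}{s+\delta}.
\]

\subsubsection*{Case I: thick ice, $A\ge\delta^{-\kappa}$}

Choose $s\ge\delta$ such that $\rho=\rho(s)$ satisfies $\rho^B\ge As/2$. Then $\rho\ge\delta$. Since $\rho\le\sqrt s$, also $s\to0$ as $\delta\to0$.

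\smallskip
\noindent\textbf{Step 1.} \emph{The set $I_1(-s)$ contains a ball $B^*\subset B_{C\rho}$ of radius $c\rho$.}

Argue by contradiction along a sequence $\delta\to0$. By Lemma \ref{expand}, a subsequence of $\rho^{-2}w_1(\rho x,-s)$ converges locally uniformly to a solution $W\geq0$ of $\Delta W=\chi_{\{W>0\}}$ in $\R^n$. The limit satisfies $W\le p$, $W(0)=0$ and $W\ne p$, where $p$ is the limit polynomial.

The free boundary of $W$ has measure zero. If $\{W=0\}$ had empty interior, then $p-W$ would be a nonzero nonnegative harmonic function vanishing at $0$, which is impossible. So $W$ vanishes on a ball. By \eqref{nondeg}, the approximating functions eventually vanish on half of that ball.

\smallskip
\noindent\textbf{Step 2.} \emph{Let $d\ge c\rho k^{-3}$. Then $|Z(x,t)|\le e^{-k}$ whenever $|x|\le C\rho$, $-2s\le t\le0$ and $w_1(x,t)\ge d^2$.}

Let $\omega$ be admissible. By \eqref{cone}, a point of $I(-s')$ at which $\Phi>0$ lies in $B_{\bar\rho(s')}$. So Lemma \ref{carleman} applies, with $h=\delta$ and $a=0$.

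The function $w_1(\cdot,t)-|\cdot-x|^2/2n$ is subharmonic where it is positive. By the maximum principle, there is a path from $x$ to a point $y$ with $|y|=\Lambda\rho$, along which
\[
w_1(\cdot,t)\ge\tfrac12d^2+\tfrac1{2n}|\cdot-x|^2 .
\]
Here $\Lambda$ is a large constant. We have $w_1(y,t)\le w_1(y,0)\le p(y)+\eta|y|^2$, hence $p(y)\ge|y|^2/4n$. Take $\omega=\omega(y)$. On a ball centred at $y$, of radius comparable to $\rho$, we have
\[
\Phi\gtrsim(\Lambda\rho)^B,\qquad\text{hence}\qquad\Phi>4A(3\delta+2s).
\]
Thus $|Z(\cdot,t)|\le e^{-cA}$ on that ball.

Recall that $|\nabla w_1|^2\lesssim w_1$, $\theta_1\le M$ and $|z|\le\delta^{10}$. So $Z$ is caloric in the backward cylinder of radius $c(d+|y'-x|)$ at each point $y'$ of the path. On the corresponding balls, $Z(\cdot,t)$ is analytic with scale invariant bounds, and it obeys a three spheres inequality. A chain of $O(\log k)$ such balls joins $y$ to $x$. Therefore
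\[
|Z(x,t)|\lesssim\exp(-cAk^{-C}),
\]
which proves the claim if $\gamma$ is small.

\smallskip
\noindent\textbf{Step 3: proof of \eqref{goal}.} Let $S$ be the maximum of $|P|$ on the ball $\frac12B^*$. By Markov's inequality, there is a ball $B_{4l}(a)\subset\frac12B^*$, with $l=c\rho k^{-2}$, on which $|P|\ge S/2$. Put $d=l/k$.

Let $t_a\in[-s,0]$ be the last time at which $\overline{B_l(a)}\subset I_1(t)$. Apply \eqref{nondeg} at times $t\downarrow t_a$. We find a point $\bar x$ such that
\[
\dist(\bar x,B_l(a))\lesssim d,\qquad w_1(\bar x,t_a)\ge d^2 .
\]

In $B_{4l}(a)\times(t_a-4l^2,t_a]$, consider $v=(|z|-S-2^{1-k})_+$. It is subcaloric by \eqref{kato}. By Step 2, it vanishes where $w_1\ge d^2$. If $v(x,t)>0$, then one of the $w_i(x,t)$ is positive. By \eqref{nondeg}, $w_1(\cdot,t)\ge3d^2$ at some point within distance $Cd$ of $x$. So $v$ vanishes on a fixed fraction of a backward cylinder of radius $C'd$ at $(x,t)$. The maximum principle shows that $v(x,t)$ is at most $1-c$ times the supremum of $v$ on that cylinder. After $ck$ iterations,
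\[
|z|\le S+e^{-ck}\qquad\text{in }B_{2l}(a)\times(t_a-l^2,t_a].
\]

By \eqref{nondeg} and $|z|\le\delta^{10}$, both $w_i$ vanish on $B_{l-\delta^4}(a)$ for $t\le t_a$. The standard barrier outside this cylinder gives
\[
|z(\bar x,t_a)|\lesssim(S+e^{-ck})\,d/l .
\]
Since $g=z-Z$, Step 2 yields
\[
S/2\le|P(\bar x)|\le CS/k+e^{-ck}.
\]
Hence $S\lesssim e^{-ck}$, and \eqref{goal} follows.

\subsubsection*{Case II: thin ice, $A<\delta^{-\kappa}$}

Put $R=\sqrt\delta$ and $h=R^{1.8}$. We write $X\preceq Y$ when $X\lesssim\delta^{-C_0\kappa}Y$ with an absolute constant $C_0$. Since $\kappa$ is small, these losses are negligible compared with the explicit powers of $R$ below. In this case $\Theta(r)$ denotes $\sup_{Q_r}\theta_1$.

\smallskip
\noindent\textbf{Step 1.} \emph{$\Theta(r)\preceq r$ for $R\le r\le r_0$.}

Apply the maximum principle to $\theta_1$ in $B_{\Lambda r}\times(-2r^2,0]$, where $2\Lambda r\le r_0$. Seen from $Q_r$, the lateral boundary has caloric measure $O(e^{-\Lambda})$. The part of the base where $p<c_1\Lambda^2r^2$ has caloric measure $O(\sqrt{c_1}\Lambda)$. Fix $\Lambda=\Lambda(n)$ large, and then $c_1$ small. We obtain
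\begin{equation}\label{iter}
\Theta(r)\le\theta_1(y,-2r^2)+\frac{\Theta(\Lambda r)}{4\Lambda}
\end{equation}
for some $y$ with $|y|\le\Lambda r$ and $p(y)\ge c_1\Lambda^2r^2$.

Let $\omega=\omega(y)$ and $\rho'=5\delta^{-\kappa}r^{2/B}$, so that $\rho'\ge\bar\rho(4r^2)$. Suppose that $\rho'\le r/8$. By \eqref{cone}, we can use Harnack's inequality at scale $r$, and then Lemma \ref{barrier} between the scales $r/2$ and $\rho'$. This gives
\[
\theta_1(\rho'\omega,t)\gtrsim(\rho'/r)^B\,\theta_1(y,-2r^2)\qquad\text{for }-r^2<t<0 .
\]
The time integral of the left-hand side is at most $w_1(\rho'\omega,0)\lesssim\rho'^2$. Hence
\[
\theta_1(y,-2r^2)\lesssim(\rho'/r)^{2-B}\preceq r .
\]
If $\rho'>r/8$, the same bound follows from $\theta_1\le M$. Iterating \eqref{iter} proves the claim.

\smallskip
\noindent\textbf{Step 2: the ice is flat.} We have $\Delta w_1(\cdot,0)=1+\theta_1(\cdot,0)$, with $\theta_1(x,0)\preceq\max\{|x|,R\}$. Also $w_1$ and $\nabla w_1$ vanish at the origin. The usual approximation by harmonic polynomials on dyadic balls gives a quadratic form $p_*$, with $\Delta p_*=1$, such that
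\[
|w_1(x,0)-p_*(x)|\preceq\max\{|x|,R\}^3\qquad\text{in }B_{r_0}.
\]
After a rotation, $p_*=\frac12\sum\lambda_ix_i^2$ with $\lambda_1\ge\dots\ge\lambda_n$. Comparison at scale $R$ gives $-\lambda_n\preceq R$ and $|p_*-p|\le2\eta|x|^2$.

Let $\bar\vr=\max\{\vr,R\}$. On $I$ we have $w_1(x,0)\le|t|\Theta(\bar\vr)+\delta^{10}$. Therefore, on $I\cap Q_{r_0}$,
\begin{equation}\label{layer}
x_1^2+(\lambda_2)_+x_2^2\preceq\bar\vr^3,\qquad|x_1|\le C(n)\sqrt\eta\,\bar\vr .
\end{equation}

Apply Lemma \ref{barrier} with $y=(\pm x_1)_+$, $\beta=B$, $r'=r_0/2$ and $t_1\in[-2h,0]$. The region is free of ice: use the first inequality in \eqref{layer} where $\sigma\le R^{0.9}$, and the second one elsewhere. With Lemma \ref{class}(iv), we get
\begin{equation}\label{hopf}
\theta_1\big((\pm r,0),t\big)\gtrsim r^B\qquad\text{for }R\le r\le R^{0.9},\quad-2h\le t\le0 .
\end{equation}

We claim that $\lambda_2\le R^{0.9}$. Otherwise, by \eqref{layer}, $|(x_1,x_2)|=o(\bar\vr)$ at the points of $I$ with $\vr\lesssim R^{0.95}$. Use \eqref{hopf} and Harnack's inequality at scale $R^{0.95}$, and then Lemma \ref{barrier} with $\beta=\frac12$ and $r=R$. We obtain
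\[
\Theta(R)\gtrsim R^{0.025+0.95B},
\]
contrary to Step 1. The claim follows. As a consequence,
\begin{equation}\label{upper}
w_1(x,0)\le\tfrac12x_1^2+CR^{2.9}\qquad\text{in }B_{2R}.
\end{equation}

\noindent\textbf{Step 3.} \emph{Both $I_1(-h)$ and $I_2(-h)$ contain the slab}
\[
\Sigma=\{|x_1|\le R^{1.9},\ |x'|\le R/4\}.
\]

Consider the cylinder $\{|x_1|\le R/(4\sqrt n),\ |x'|\le R\}$. On its two flat faces, \eqref{hopf}, Harnack's inequality and \eqref{upper} give
\[
w_1(x,-h)\le\tfrac12x_1^2-cR^{2.8+\kappa}.
\]
For $|a'|\le R/2$, let
\[
b=\Big(\tfrac12-(n-1)R^{0.85}\Big)\big(|x_1|-2R^{1.9}\big)_+^2+R^{0.85}|x'-a'|^2 .
\]
On the faces, $b\ge\frac12x_1^2-CR^{2.85}$. On the lateral surface, $b\ge\frac12x_1^2+cR^{2.85}$. So $w_1(\cdot,-h)\le b$ on the whole boundary.

Inside the cylinder $\Delta b\le1$, while $\Delta w_1\ge1$ where $w_1>0$. Hence $w_1(\cdot,-h)\le b$ everywhere in it. Thus $w_1(\cdot,-h)$ vanishes for $|x_1|\le2R^{1.9}$, $|x'|\le R/2$. The assertion for $w_2$ follows from \eqref{nondeg}.

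\smallskip
\noindent\textbf{Step 4.} \emph{With $d=R^{1.34}$, we have $|Z|\le e^{-k}$ on the set}
\[
\{d\le|x_1|\le2d,\ |x'|\le R,\ -2h\le t\le0\}.
\]

Take $\omega=(\pm1,0)$ and $a=(0,a')$ with $|a'|\le R$. Consider a point of $I$ at which $\Phi(x-a)>0$. There $|x-a|\le\nu^{-1/B}|x_1|$. The second inequality in \eqref{layer} gives $\bar\vr\lesssim R+\sqrt{|t|}$. The first one then gives
\[
\Phi(x-a)\preceq(h+|t|)^{3/4}.
\]
Since $h^{-1/4}=R^{-0.45}$, Lemma \ref{carleman} applies with this $h$ and with $R^{-0.455}$ in place of $A$. Finally $d^B\gg R^{-0.455}h$, and the claim follows.

\smallskip
\noindent\textbf{Step 5: proof of \eqref{goal}.} Let $S$ be the maximum of $|P|+R|\nabla P|$ on the disc $\{x_1=0,\ |x'|\le R/4\}$. Markov's inequality and $\Delta P=0$ give $|\partial^\alpha P|\le S(Ck^2/R)^{|\alpha|}$ on this disc. This has two consequences.
\begin{itemize}
\item[(a)] $|P|+R|\nabla P|\lesssim k^2S$ within distance $R/k^2$ of the disc.
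\item[(b)] $|P|+R|\nabla P|\ge S/4$ on some ball of radius $cR/k^4$, centred on $\{x_1=0\}$ and contained in $\{|x'|<(1-k^{-3})R/4\}$.
\end{itemize}
For $j=0,\dots,k$, put $R_j=(1-(k-j)k^{-4})R/4$ and
\[
\mathcal C_j=\{|x_1|<d,\ |x'|<R_j,\ |t+h+R^2|<R_j^2\},\qquad\mathcal E_j=\iint_{\mathcal C_j}e .
\]
By Step 4 and Poincar\'e's inequality in $x_1$,
\begin{equation}\label{poinc}
\iint_{\mathcal C_j}Z^2\lesssim d^2\mathcal E_j+e^{-2k}.
\end{equation}
For every compactly supported $\varphi$, identity \eqref{ident} gives
\[
\iint e\varphi=\iint\Big(\tfrac12Z^2L^*\varphi+ZL^*(g\varphi)\Big).
\]
Choose $\varphi$ as the product of a cut-off in $(x',t)$, between $\mathcal C_j$ and $\mathcal C_{j+1}$, and a cut-off in $x_1$, between $d$ and $2d$. By (a), Step 4 and \eqref{poinc},
\[
\mathcal E_j\lesssim k^C\frac{d^2}{R^2}\,\mathcal E_{j+1}+k^C\frac{S}{R^2}\big(dR^{n+1}\big)^{1/2}\,d\,\mathcal E_{j+1}^{1/2}+e^{-ck}.
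\]
Hence $\mathcal E_j\le\frac12\mathcal E_{j+1}+Ck^Cd^3R^{n-3}S^2+e^{-ck}$. After $k$ steps,
\[
\mathcal E_0\lesssim k^CR^{n+1.02}S^2+e^{-ck}.
\]

On the other hand, $Z=-g$ on $\Sigma$ for $t\le-h$, by Step 3. So (b) and \eqref{poinc} give
\[
k^{-C}R^{n+0.9}S^2\lesssim\mathcal E_0+e^{-ck}.
\]
For small $\gamma$, the last two inequalities force $S\lesssim e^{-ck}$. By (a), we obtain \eqref{goal}.\qed

\section{Proofs of Lemmas \ref{class}, \ref{expand}, \ref{barrier} and \ref{volume}}

\begin{proof}[Proof of Lemma \ref{class}]
Compactness follows from the two-sided ball condition and Ascoli's theorem. By $L^1$ contraction and elliptic estimates, the corresponding functions $w$ converge uniformly on bounded time intervals.

Property (i) follows from \eqref{nondeg} and $w\le Mt$. Since $\Delta w\le M+1$, and $w\ge t/M$ on $\partial\Omega$, we have $w\ge t/M-C$. This gives (ii).

If (iii) failed, a limit solution would satisfy $w(x_0,t)=0$ at some $x_0\in\partial D$. By Hopf's lemma for $\theta$ in the exterior tangent ball, $w(\cdot,t)$ would grow at least linearly along the normal at $x_0$. This is impossible, since $w(\cdot,t)$ is nonnegative and of class $C^1$.

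Finally, $\theta$ is caloric in a cylinder of fixed size around each point where $w\ge s$. If (iv) failed, a limit solution would have $\theta=0$ at a point where $w>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{expand}]
The origin is a free boundary point. So $\theta\lesssim|\log\vr|^{-c}$ near it, by \cite{Ca,CF}; see \cite[Section 3]{FRS}.

The functions $r^{-2}w(rx,0)$ are nonnegative, vanish at $0$, and have Laplacian $1+o(1)$. By Harnack's inequality and Liouville's theorem, they approach $\mathcal P$ as $r\to0$, uniformly with respect to the solution. The same holds for $r^{-2}w(rx,r^2t)$, $t\le0$, by the bound on $\theta$. In particular, the origin is a singular point.

Let $\zeta$ be a cut-off function as in Section 4.2, let $\Gamma$ be the heat kernel, and put
\[
\mathcal M(r,p)=r^{-4}\int_{-r^2}^0\int(\zeta w-p)^2\,\frac{\Gamma(x,-t)}{|t|}\,dx\,dt .
\]
We use the Monneau type formula of \cite[Section 3]{LM}, see also \cite{Bl}. At a singular point, it gives
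\[
\mathcal M(s,p)\le\mathcal M(r,p)+o(1)\qquad\text{for all }s<r\text{ and }p\in\mathcal P .
\]
Here $o(1)\to0$ as $r\to0$, at a rate depending only on the bounds for $w$. So a polynomial which approximates $w$ at one small scale also does so at all smaller scales. The rescalings of $w$ are equicontinuous, so the approximation is uniform. These polynomials converge to the required $p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{barrier}]
Where $y>0$, we have $\Delta y^\beta=c_\beta y^{\beta-2}$ with $c_\beta>0$. Also $|L\sigma^\beta|\lesssim\sigma^{\beta-2}\le y^{\beta-2}$. So $y^\beta-(\nu\sigma)^\beta$ is subcaloric on $\{y>\nu\sigma\}$ for small $\nu$. It vanishes on $\{y=\nu\sigma\}$, and it is at most $r'^\beta$ on $\{\sigma=r'\}$. The maximum principle gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{volume}]
Let $v=w_i(\cdot,0)-w_i(\cdot,-r^2)$ and $K=r^2\Theta(2r)$. In $B_{2r}$ we have
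\[
0\le v\le K,\qquad\Delta v\ge\chi_{I_i(-r^2)}-\Theta(2r).
\]
Test this inequality with $(K+v)\varphi^2(x/r)$, where $\varphi\in C_c^\infty(B_2)$. We get
\begin{equation}\label{cacc}
V_{\varphi^2}(r)\lesssim\Theta(2r)\|\varphi\|_{H^1}^2 .
\end{equation}
This proves the first assertion.

Next we show that, for $r\le1/4$,
\begin{equation}\label{riesz}
\Theta(r)\lesssim\mathcal K(r):=r^2+\int_0^1\min\Big\{1,\frac{r^2}{s^2}\Big\}V(s)\frac{ds}{s}.
\end{equation}
The measure $\mathfrak m=-L\theta_i=-\partial_t\chi_{I_i}$ is nonnegative, and $\mathfrak m(Q_s)\le s^nV(s)$. In $Q_1$, the function $\theta_i$ is a caloric function minus the heat potential of $\mathfrak m$.

Subtract the value $\theta_i(0,0)=0$. For the part of $\mathfrak m$ in $Q_{2r}$, keep only its potential at the origin, and drop the other term, which is nonpositive. For the remaining part, expand the heat kernel to first order. We obtain
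\[
\theta_i(x,t)\le b\cdot x+C\mathcal K(r)\qquad\text{in }Q_r,
\]
for some vector $b$. Since $\theta_i\ge0$, we must have $|b|r\lesssim\mathcal K(r)$. This proves \eqref{riesz}.

Assume now that $V_W=O(r^\beta)$. Since $|\{W<\lambda\}\cap B_1|\lesssim\lambda^c$, we have $V=O(r^\alpha)$ for some $\alpha\in(0,\beta)$. By \eqref{riesz}, $\Theta=O(r^\alpha)$.

The set $\{W=0\}\cap\overline{B_1}$ has zero capacity. So \eqref{cacc} gives, for every $\eta>0$,
\[
V(r)\le C_\eta V_W(r)+\eta\,\Theta(2r).
\]
For $0<\tau<1$, let $m_\tau=\sup_{r\le2}\Theta(r)/(r^\beta+\tau r^\alpha)$, which is finite. Inserting the last inequality in \eqref{riesz}, we find $m_\tau\le C_\eta+C\eta\,m_\tau$, with constants independent of $\tau$. Take $\eta$ small, and let $\tau\to0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{carleman}]
After a translation we may take $a=0$. For a small constant $\tau$, put
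\[
y=\omega\cdot x,\qquad s=3h-t,\qquad\Psi=\tau\Phi,\qquad\varphi=\Psi/s,\qquad b=\tau y^{B-2}.
\]
On $\{\Phi>0\}$ we have $y>\nu^{1/B}|x|$, $|x|<r_1$ and $\Psi\le by^2$. Moreover
\[
D^2\Psi\ge B(B-1)\,b\,\omega\otimes\omega-K\,\mathrm{Id},\qquad K=C(n)\,\tau\big(\nu|x|^{B-2}+r_1^{B-2}\big).
\]
Let $U$ be smooth and compactly supported in $\{\varphi>\tau A,\ s>0\}$, and let $v=e^\varphi U$. Then $e^\varphi LU=\mathcal Sv+\mathcal Tv$, where
\[
\mathcal S=-\Delta-|\nabla\varphi|^2-\varphi_t,\qquad\mathcal T=\partial_t+2\nabla\varphi\cdot\nabla+\Delta\varphi .
\]
Integration by parts gives
\begin{multline*}
2\iint\mathcal Sv\,\mathcal Tv=\iint4D^2\varphi(\nabla v,\nabla v)\\
+\iint\big(\varphi_{tt}+4\nabla\varphi\cdot\nabla\varphi_t+4D^2\varphi(\nabla\varphi,\nabla\varphi)-\Delta^2\varphi\big)v^2,
\end{multline*}
\[
\iint\frac Ks|\nabla v|^2=\iint\frac Ks\,v\,\mathcal Sv+\iint\Big(\frac{K(\Psi+|\nabla\Psi|^2)}{s^3}+\frac{\Delta K}{2s}\Big)v^2 .
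\]
Therefore
\begin{equation}\label{carl}
\iint e^{2\varphi}(LU)^2\ge\iint\Big(\frac{\mathcal B}{s^3}-C\frac{K^2}{s^2}-C\frac{b}{y^2s}\Big)v^2,
\end{equation}
where
\[
\mathcal B=(2-4K)\Psi+(4-8K)|\nabla\Psi|^2+4B(B-1)\,b\,(\omega\cdot\nabla\Psi)^2 .
\]
On the support of $v$ we have $by^2\ge\Psi\ge\tau As$. Hence $b/(y^2s)\le b^2/(\tau As^2)$.

Where $K\le\frac14$, the quantity $b$ is bounded, and $\mathcal B\ge\Psi\ge\tau As$.

Where $K>\frac14$, we have $b\gtrsim1/\nu$ and $K\lesssim\nu b$, provided that $\tau$ is small in terms of $\nu$ and $r_1$. Moreover $\nabla\Psi=by\,(B\omega+O(\nu^{1/B}))$. So, for small $\nu$,
\[
\mathcal B\gtrsim b^3y^2\ge b^2\tau As .
\]
In both regions, the first term on the right of \eqref{carl} dominates when $A$ is large. We conclude that
\[
\iint e^{2\varphi}U^2\le\iint e^{2\varphi}(LU)^2 .
\]

Apply this inequality to $U=\chi_0(\varphi/\tau A)\chi_1(t/h)Z$. Here $\chi_0$ passes from $0$ to $1$ on $[\frac32,2]$, and $\chi_1$ passes from $1$ to $0$ on $[1,2]$. The function $Z$ is caloric on the support of $U$, and it is Lipschitz.

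The terms containing derivatives of $\chi_0$ contribute at most $h^{-C}e^{4\tau A}$. The term containing $\chi_1'$ is bounded, because there $\varphi\le1/h$ and $|Z|\le\exp(-h^{-2})$. Hence
\[
\iint_{\{\varphi\ge3\tau A,\ t\le h\}}Z^2\lesssim h^{-C}e^{-2\tau A}.
\]
Each point with $\varphi>4\tau A$ and $t\le h$ has a backward neighbourhood of size $h^C$ inside the domain of integration. Since $Z$ is Lipschitz and $A\ge h^{1-B}$, the pointwise bound follows.
\end{proof}

\end{document}
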